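\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\bar\nabla}
\newcommand{\one}{\mathbf 1}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[The uniqueness range in the isotropic $L_p$ Minkowski problem]{The order of the uniqueness range in the isotropic $L_p$ Minkowski problem}
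\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$L_p$ Minkowski problem, supercritical exponent, uniqueness, Gauss curvature flow, log-concave measure}
\subjclass[2020]{52A20; 35A02; 35J96; 52A23}

\begin{abstract}
We study the isotropic $L_p$ Minkowski problem in $\R^n$ below the critical exponent $-n$. We prove, without symmetry assumptions, that the unit ball is the only solution for $-n-c\sqrt{n\log n}\le p<-n$, where $c>0$ is a universal constant. For large $n$ we construct a smooth non-round solution for every $p\le -n-\frac52\sqrt{n\log n}$. The interval of uniqueness below $-n$ therefore has length of exact order $\sqrt{n\log n}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The Minkowski problem asks for a convex body $K\subset\R^n$ with a prescribed surface area measure $S_K$; see \cite{Sch14}. In its $L_p$ version, due to Lutwak \cite{Lut93}, one prescribes $h_K^{1-p}dS_K$ instead, where $h_K$ is the support function. Constant data lead to the isotropic $L_p$ Minkowski problem
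\begin{equation}\label{eq:main}
 h_K^{1-p}\det(\nabla^2h_K+h_KI)=1\quad\text{on }\Sp .
\end{equation}
For $-n<p<1$ the unit ball is the only solution, by work of Andrews \cite{And99}, Andrews, Guan and Ni \cite{AGN16}, and Brendle, Choi and Daskalopoulos \cite{BCD17}. For $p=-n$ the solutions are ellipsoids \cite{Cal72}.

In the supercritical range $p<-n$, the linearization at the ball first degenerates at $p=-2n-3$. In the plane, uniqueness holds exactly down to this exponent \cite{And03}. For $n\ge3$, non-round solutions exist when $p<-2n-3$ \cite{And00,DLL,AR26}. They also exist slightly above $-2n-3$ in higher dimensions, as shown by Liu and Lu \cite{LL26} for $n\ge8$ and, with axial symmetry, by Gao and Wan \cite{GW26} for $n\ge12$. See also \cite{Du25}.

On the side of uniqueness, Hu and Ivaki \cite{HI26} treated unconditional solutions for $-n-1\le p<-n$. Without symmetry, Wan \cite{Wan}, Liu and Lu \cite{LL26}, and Rajpal \cite{Raj26} proved uniqueness in an interval $-n-\eps_n\le p<-n$. Wan's width $\eps_n$ is explicit and of order $n^{-2}$. These results leave a gap between $n^{-2}$ and about $n$ in the following question:
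\begin{quote}
\emph{How far below $-n$ does the unit ball remain the only solution of \eqref{eq:main}?}
\end{quote}

We answer it up to a universal factor. Write $\mathcal K_+^2$ for the class of convex bodies with the origin in their interior, $C^2$ boundary and positive Gauss curvature.

\begin{thm}\label{thm-unique}
There is a universal constant $c>0$ such that, for every $n\ge3$ and
\[
 -n-c\sqrt{n\log n}\le p<-n,
\]
the unit ball is the only solution of \eqref{eq:main} in $\mathcal K_+^2$.
\end{thm}

The second result shows that this order cannot be improved, even for highly symmetric bodies.

\begin{thm}\label{thm-nonunique}
For all sufficiently large $n$ and every
\[
 p\le -n-\tfrac52\sqrt{n\log n},
\]
equation \eqref{eq:main} has a smooth solution $K\in\mathcal K_+^2$ that is not a ball. It is invariant under the symmetry group of the cube $[-1,1]^n$.
\end{thm}

\begin{rem}
In high dimensions, uniqueness thus fails on all but a vanishing fraction of the interval $(-2n-3,-n)$. We do not determine the best constant in front of $\sqrt{n\log n}$, nor the exact threshold in any fixed dimension $n\ge3$. Our argument works for $n$ above a universal constant. The finitely many remaining dimensions are covered by \cite[Theorem 1.3]{Wan} after decreasing $c$.
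\end{rem}

Wan's proof rests on the criterion $\lambda_2(-L_K)\ge\frac{-p-1}{n-1}$ for the Hilbert-Brunn-Minkowski operator. The value $\frac n{n-1}$, which is associated with the logarithmic Brunn-Minkowski inequality (see \cite{KM22,LSX26}), corresponds to $p=-n-1$. It is approached by smooth approximations of the cube, so no spectral bound valid for all bodies can go further. We use the equation itself.

Put $p=-n-\eps$. We measure the distance from a solution to a ball by a single number $u$. Differentiating the equation twice shows that the Hessian of $h_K^2/2$ has energy at most $2\eps u$ in suitable coordinates, and hence that $K$ has almost Gaussian marginals. A coupling of two diffusions, combined with the duality between $K$ and its polar, then bounds the energy from below by a multiple of $\sqrt{n\log n}\,u$, up to a negligible error. The factor $\sqrt{\log n}$ is the expected maximum of $n^{1/100}$ Gaussian variables. A Poincar\'e inequality on the polar body removes the error.

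Several ingredients have earlier sources. The identity $n\int x\otimes x\,dV_K=V(K)I$ for the cone-volume measure comes from \cite{CW06,HI24} and is central in \cite{Wan,LL26}. Estimating the Hessian of a Monge-Amp\`ere potential by the Brascamp-Lieb inequality follows Klartag \cite{Kla14} and Klartag and Kolesnikov \cite{KK15}. Its use as a Stein kernel to obtain Gaussian approximation follows \cite{Fat19,LNP15}. Lemma \ref{lem:coupling} is in the spirit of the Gaussian mixture decomposition of Eldan, Lehec and Shenfeld \cite{ELS20}, and Lemma \ref{lem:sample} is a form of Sudakov minoration. Theorem \ref{thm-nonunique} uses maximization under an irreducible symmetry group, as in \cite{And00}, with a truncated ball as competitor.

Homothetically shrinking solutions of the flow by the $\alpha$-th power of the Gauss curvature correspond to \eqref{eq:main} with $p=1-1/\alpha$. The two theorems therefore give the following.

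\begin{cor}
Let $n\ge3$. Every smooth closed uniformly convex shrinker of the $\alpha$-Gauss curvature flow in $\R^n$ is round if
\[
 \frac1{n+1+c\sqrt{n\log n}}\le\alpha<\frac1{n+1}.
\]
For large $n$, non-round shrinkers exist whenever $0<\alpha\le(n+1+\frac52\sqrt{n\log n})^{-1}$.
\end{cor}

Section \ref{sec:2} collects notation, identities and the results we quote. Section \ref{sec:3} contains moment and energy estimates. In Section \ref{sec:4} we show that solutions are close to a ball, and in Section \ref{sec:5} we prove Theorem \ref{thm-unique}. Section \ref{sec:6}, which is independent of the rest, proves Theorem \ref{thm-nonunique}.

\section{Preliminaries}\label{sec:2}

\subsection{Convex bodies}

Let $B$ be the unit ball, $V$ the volume, and $\mu$ the uniform probability measure on $\Sp$. We write $\nabla,\Delta$ for spherical derivatives and $\bn$ for Euclidean ones. The inverse Gauss map of $K$ is $X_K(x)=h_K(x)x+\nabla h_K(x)$, and the polar body $K^\circ$ has radial function $1/h_K$. For matrices, $\|\cdot\|$ is the Hilbert-Schmidt norm. The variance of a random vector or matrix is the sum of the variances of its entries. The letters $c,C$ denote positive universal constants that may change from line to line.

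Until the end of Section \ref{sec:5}, the dimension $n$ exceeds a large universal constant,
\[
 p=-n-\eps,\qquad 0<\eps\le\sqrt{n\log n},
\]
and $K$ is a dilate of a solution of \eqref{eq:main}. It is smooth by \cite[Proposition 1.2]{CW06}. Let $\nu\in\Sp$ be a random vector with law proportional to $h_K^p\,d\mu$, which is the normalized cone-volume measure. We abbreviate $h=h_K(\nu)$ and $X_K=X_K(\nu)$, and choose the dilation so that
\[
 \E h=1 .
\]

\begin{lem}\label{lem:id}
For every symmetric matrix $M$ and $k=0,1,2$,
\begin{equation}\label{eq:id}
 (n+\eps-k)\,\E\big[h^{k-1}\ip{M\nu}{X_K}\big]=\E\big[h^k\big(\tr M+(\eps-k)\ip{M\nu}\nu\big)\big].
\end{equation}
Moreover, $\E\,\nu\otimes\nu=I/n$.
\end{lem}

\begin{proof}
The function $f(x)=\frac12\ip{Mx}x$ satisfies $\Delta f=\tr M-n\ip{Mx}x$. Integration by parts gives $(n+\eps-k)\E[h^{k-1}\ip{\nabla h}{\nabla f}]=\E[h^k\Delta f]$, which is \eqref{eq:id}. The divergence theorem on $K$ gives $\E[X_K\otimes\nu/h]=I/n$. So the case $k=0$ reads $\eps\,\E\ip{M\nu}\nu=\eps\tr M/n$.
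\end{proof}

\subsection{The equation on $\R^n$}\label{sec:lift}

Fix a positive definite matrix $A$. Extend $h_K$ homogeneously, and put
\[
 \varphi(y)=\tfrac12h_K(Ay)^2,\qquad H=\bn^2\varphi,\qquad G=\log\det H .
\]
Since $\det\bn^2(h_K^2/2)=h_K^{n+1}\det(\nabla^2h_K+h_KI)$ on $\Sp$, the equation says
\[
 G(y)=\eps\log|Ay|-\tfrac\eps2\log\varphi(y)+\text{const}.
\]
Let $\rho$ be the length of a standard Gaussian vector in $\R^n$, independent of $\nu$. Thus $\E\rho^2=n$, $\E\rho^{-2}=\frac1{n-2}$ and $\E\rho\ge\sqrt n/2$. Define
\[
 \xi=AX_K,\qquad Y=\rho A^{-1}\nu/h,\qquad X=\bn\varphi(Y)=\rho\xi .
\]
In polar coordinates one sees that $Y$ has density proportional to $e^{-\varphi+G}$. Hence $X$ has the log-concave density proportional to $e^{-\varphi^*}$, where $\varphi^*$ is the Legendre transform. As $\varphi(Y)=\varphi^*(X)=\frac12\ip XY=\frac12\rho^2$, Young's inequality gives
\begin{equation}\label{eq:young}
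 \E\ip{Y'}{X'}\le n\qquad\text{whenever } Y'\sim Y\text{ and }X'\sim X .
\end{equation}

We identify functions on $\R^n\setminus\{0\}$ with their values at $Y$. Put $g=\bn G$ and $U=X-g$. Then $\ip gY=0$, and
\begin{equation}\label{eq:G}
 g=\frac\eps\rho(hA\nu-\xi),\qquad
 -\bn^2G=\frac\eps{\rho^2}\Big(H-2\xi\otimes\xi-h^2(A^2-2A\nu\otimes A\nu)\Big).
\end{equation}
Integration by parts gives $\E\,\bn f=\E fU$. In particular $\E U=0$, and likewise $\E Y=\E\bn\varphi^*(X)=0$. The origin contributes no boundary terms, since the functions involved are homogeneous of degree at least $-2$.

The operator $\mathcal Lf=\tr(H^{-1}\bn^2f)-\ip y{\bn f}$ is symmetric for the law of $Y$. The Brascamp-Lieb inequality \cite{BL76} for $X$ reads
\begin{equation}\label{eq:BL}
 \Var f\le\E\ip{H^{-1}\bn f}{\bn f}=-\E f\mathcal Lf .
\end{equation}
Differentiating $\log\det H=G$ once and twice, we find
\begin{equation}\label{eq:LH}
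 \mathcal LX=-U,\qquad \mathcal LH=Q+\bn^2G,\qquad
 Q:=\sum_{a,b}(H^{-1})_{ab}\,\partial_aH\,H^{-1}\partial_bH\ge0 .
\end{equation}
Consequently,
\begin{equation}\label{eq:means}
 \E H=\E X\otimes U,\qquad \E Q=-\E\bn^2G=-\E g\otimes U .
\end{equation}

\subsection{Log-concave measures}

We use the following results.
\begin{enumerate}[(P1)]
\item If $x$ is a log-concave random vector, then $(\E|Mx|^r)^{1/r}\le Cr\,\E|Mx|$ for every matrix $M$ and $r\ge1$ (Borell's lemma). A log-concave density on $\R^5$ with covariance $\Lambda$ is bounded by $C(\det\Lambda)^{-1/2}$. See \cite{BGVV14}.
\item If $x\in\R^n$ is log-concave and $\E\,x\otimes x\le I$, then $\Pb(|x|\ge C\sqrt n)\le e^{-\sqrt n}$ \cite{Pao06}.
\item The law $m$ of such a vector has Poincar\'e constant at most $C\log n$ \cite{Kla23}. Together with Peyre's inequality $W_2(m,m')\le2\|m-m'\|_{\dot H^{-1}(m)}$ \cite{Pey18} for the Wasserstein distance, this gives
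\[
 W_2(m,km)^2\le C\log n\int(k-1)^2\,dm
\]
for every probability density $k$ with respect to $m$.
\item Let $\sigma$ be the uniform probability measure on a smooth convex body in $\R^n$, and let $\mathcal I(v)$ be the least boundary measure of a set of measure $v$. Then $\mathcal I^{n/(n-1)}$ is concave \cite{Kuw03}. Suppose that $\Phi$ is non-decreasing and that $\sigma(\operatorname{dist}(\cdot,E)\ge r)\le e^{-\Phi(r)}$ for all $r\ge0$ whenever $\sigma(E)\ge\frac12$. Then, by \cite[Theorem 1.1]{Mil10},
\[
 \mathcal I(v)\ge c'\min\Big\{\frac{v\log(1/v)}{\Phi^{-1}(\log(1/v))},\,1\Big\},\qquad 0<v\le\tfrac12,
\]
where $c'>0$ depends only on $\Phi^{-1}(\log4)$.
\end{enumerate}

\section{Moment and energy estimates}\label{sec:3}

\subsection{Moments of the support function}

Let $T=n\,\E X_K\otimes X_K$.

\begin{lem}\label{lem:moment}
For every unit vector $e$,
\[
 \ip{Te}e\ge c,\qquad \E h^2+\eps\,\E\big[h^2\ip\nu e^2\big]\le C(\log n)^2\ip{Te}e .
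\]
\end{lem}

\begin{proof}
A subscript $e$ denotes the inner product with $e$. We first show that
\begin{equation}\label{eq:h4}
 \E h^4\le C\qquad\text{if }\eps<3 .
\end{equation}
Let $y$ be uniformly distributed in $K^\circ$, and let $a^2=\E|y|^2$. In polar coordinates,
\begin{equation}\label{eq:polar}
 \E[f(\nu)h^k]=\frac{n+\eps-k}{n+\eps}\,\frac{\E[f(y/|y|)\,|y|^{\eps-k}]}{\E|y|^\eps}.
\end{equation}
Lemma \ref{lem:id} gives $\E|y_e|^3|y|^{\eps-3}\le\E y_e^2|y|^{\eps-2}=\frac1n\E|y|^\eps$. By Cauchy-Schwarz and (P1),
\[
 \big(\E|y_e|^{3/2}\big)^2\le\tfrac1n\,\E|y|^\eps\,\E|y|^{3-\eps}\le Ca^3/n ,
\]
so $\E y_e^2\le Ca^2n^{-2/3}$. The covariance $\Lambda$ of $y$ therefore satisfies $\|\Lambda\|_\op\le Ca^2n^{-2/3}$ and $\tr\Lambda\ge a^2/2$.

Let $\Gamma$ be an independent $5\times n$ standard Gaussian matrix. By Chebyshev's inequality, $\Gamma\Lambda\Gamma^t\ge\frac14a^2I$ with probability at least $\frac34$. For each $y$ we have $|\Gamma y|\le5|y|$ with probability at least $\frac45$. Applying the density bound in (P1) to $\Gamma y$ for fixed $\Gamma$, we get
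\[
 \tfrac12\Pb(|y|\le r)\le\Pb\big(\Gamma\Lambda\Gamma^t\ge\tfrac14a^2I,\ |\Gamma y|\le5r\big)\le C(r/a)^5 .
\]
With (P1) and Jensen's inequality, this gives $ca^j\le\E|y|^j\le Ca^j$ for $|j|\le4$. Now \eqref{eq:polar} yields $1=\E h\ge c/a$ and $\E h^4\le Ca^{-4}$, which proves \eqref{eq:h4}.

Next, for all $\eps$ and $k=1,2$,
\begin{equation}\label{eq:hk}
 \E\big[h^k(1+\eps\nu_e^2)\big]\le Cn\,\E\big[h^{k-1}|\nu_e(X_K)_e|\big].
\end{equation}
For $\eps\ge3$ this follows directly from \eqref{eq:id} with $M=e\otimes e$. For $\eps<3$ it follows in the same way, because \eqref{eq:h4} and $\E\nu_e^4\le1/n$ give $\E h^k\nu_e^2\le Cn^{-1/2}\E h^k$.

For $k=1$, the right-hand side of \eqref{eq:hk} is at most $C\ip{Te}e^{1/2}$. This is the first assertion. For $k=2$, apply (P1) to the log-concave vector $\rho X_K$ and use H\"older's inequality with $r=\log n$:
\[
 \E\nu_e^2(X_K)_e^2\le n^{-1+1/r}\big(\E|(X_K)_e|^{2r}\big)^{1/r}\le C(\log n)^2n^{-2}\ip{Te}e .
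\]
The right-hand side of \eqref{eq:hk} is thus at most $C\log n\,(\ip{Te}e\,\E h^2)^{1/2}$, and the second assertion follows.
\end{proof}

From now on we take $A=T^{-1/2}$ in Section \ref{sec:lift}. Then $\E X\otimes X=n\,\E\,\xi\otimes\xi=I$, and Lemma \ref{lem:moment} gives
\begin{equation}\label{eq:A}
 \|A\|_\op\le C,\qquad \|A\|_\op^2\,\E h^2\le C(\log n)^2,\qquad \eps\,\E[h^2A\nu\otimes A\nu]\le C(\log n)^2I .
\end{equation}

\subsection{The energy of the Hessian}

Define
\[
 \omega=A(\nu-X_K)=A\nu-\xi,\qquad u=\E|\omega|^2,\qquad \cQ=\E\tr Q,\qquad \delta^2=\E|g|^2 .
\]
Our goal is to show that $u=0$. Since $1/h\ge2-h$, we have the pointwise inequality
\begin{equation}\label{eq:pair}
 \frac{\ip{Y-X}\omega}\rho=\frac1h-1+|\xi|^2-\ip{A\nu}\xi\ \ge\ 1-h+|\xi|^2-\ip{A\nu}\xi .
\end{equation}

\begin{lem}\label{lem:energy}
The following estimates hold.
\begin{enumerate}[(1)]
\item $\|A-I\|^2\le nu$.
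\item The right-hand side of \eqref{eq:pair} has expectation at least $u/2$.
\item $\cQ\le2\eps u$ and $\delta^2\le C(\log n)^3u$.
\item $\E Q\le n^{-2/5}I$ and $\E\,g\otimes g\le n^{-2/5}I$.
\end{enumerate}
\end{lem}

\begin{proof}
Both $\nu$ and $\xi$ have second moment matrix $I/n$, so $n\,\E\,\nu\otimes\xi$ is a contraction. Hence $\E\ip{A\nu}\xi\le\tr A/n$, which gives (1).

Put $q=|A\nu|^2$, $t=\E q=\tr A^2/n$, $v=\E(h-1)^2$ and $v'=\|A\|_\op^2v$. By (1),
\[
 \Var q\le4\|A\|_\op^2\Var|A\nu|\le4\|A\|_\op^2\,\E|(A-I)\nu|^2\le4\|A\|_\op^2u .
\]
So $|\Cov(h,q)|\le u+v'$. Writing $h^2-1=(h-1)^2+2(h-1)$, we also get $|\Cov(h^2,q)|\le3(u+v')$. For $k=1,2$, identity \eqref{eq:id} with $M=A^2$ becomes
\[
 \E\big[h^{k-1}\ip{A\nu}\xi\big]=t\,\E h^k+r_k,\qquad r_k=\frac{\eps-k}{n+\eps-k}\Cov(h^k,q),
\]
and $|r_k|\le n^{-2/5}(u+v')$. Using \eqref{eq:G} and \eqref{eq:means}, we obtain
\begin{gather*}
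 u=1-t-2r_1,\qquad \delta^2\le\frac{2\eps^2}{n-2}(u+v'),\\
 \cQ=\delta^2-\E\ip Xg=\delta^2+\eps(1-t-tv-r_2).
\end{gather*}
It follows that
\begin{equation}\label{eq:Qu}
 0\le\cQ/\eps\le u-tv+Cn^{-2/5}(u+v').
\end{equation}
If $t\ge\frac12$, then $v'\le Ctv$ by \eqref{eq:A}, and \eqref{eq:Qu} gives $v'\le Cu$. If $t<\frac12$, then $u\ge(1-\sqrt t)^2\ge c$, while $v'\le C(\log n)^2$ by \eqref{eq:A}. In both cases $v'\le C(\log n)^2u$. This proves (3). It also proves (2), since the expectation in question equals $1-t-r_1=u+r_1$.

Finally, \eqref{eq:G} and \eqref{eq:A} give $\E\,g\otimes g\le C\eps(\log n)^2n^{-1}I$. Hence $\E H=I-\E X\otimes g\le2I$, and
\[
 \E Q\le\frac\eps{n-2}\big(\E H+2\,\E[h^2A\nu\otimes A\nu]\big)\le C\,\frac{\eps+(\log n)^2}n\,I .
\]
This proves (4).
\end{proof}

For a subspace $E$ with orthogonal projection $P$, let $H_E$ and $Q_E$ be the operators $PHP$ and $PQP$ on $E$.

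\begin{lem}\label{lem:sqrt}
We have $\E\|H_E^{1/2}-I\|^2\le\E\tr Q_E+2\,\E|Pg|^2$.
\end{lem}

\begin{proof}
Let $\partial$ be a directional derivative. In an eigenbasis of $H_E$, with eigenvalues $\lambda_i$,
\[
 \|\partial H_E^{1/2}\|^2=\sum_{i,j}\frac{(\partial H_E)_{ij}^2}{(\sqrt{\lambda_i}+\sqrt{\lambda_j})^2}
 \le\tfrac14\tr(\partial H_E\,H_E^{-1}\partial H_E)\le\tfrac14\tr(P\,\partial H\,H^{-1}\partial H),
\]
where we used $PH_E^{-1}P\le H^{-1}$. Summing over an $H$-orthonormal basis of directions and applying \eqref{eq:BL}, we get $\Var H_E^{1/2}\le\frac14\E\tr Q_E$.

Let $M_1=\E H_E^{1/2}$ and $M_2=\E H_E$. Then $M_1^2\le M_2$, so $M_1\le M_2^{1/2}$ and
\[
 \|M_2^{1/2}-M_1\|^2\le\tr(M_2-M_1^2)=\Var H_E^{1/2}.
\]
The coordinates of $X$ are orthonormal in $L^2$, so \eqref{eq:means} and Bessel's inequality give $\|M_2^{1/2}-I\|^2\le\|M_2-I\|^2\le\E|Pg|^2$. The lemma follows from $\E\|H_E^{1/2}-I\|^2=\Var H_E^{1/2}+\|M_1-I\|^2$.
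\end{proof}

\section{Solutions are close to a ball}\label{sec:4}

Put
\[
 Z=Y-U,\qquad \beta=\cQ+\delta^2\log n+n^{-25},\qquad N=\lceil n^{1/100}\rceil .
\]
Note that $\E Z=0$.

\subsection{Main lemmas}

Let $Y_0$ and $\hat Y_0$ be independent copies of $Y$, and let $\mathsf b_t$ be an independent Brownian motion. Consider the two diffusions
\[
 dY_t=-U(Y_t)\,dt+\sqrt2\,d\mathsf b_t,\qquad
 d\hat Y_t=-\hat Y_t\,dt+\sqrt2\,H(\hat Y_t)^{-1/2}d\mathsf b_t .
\]
Their coefficients are smooth away from the origin. After a linear time change, $|Y_t|^2$ and $2\varphi(\hat Y_t)$ are squared Bessel processes of dimension $n$ with an added inward drift of linear size. So neither diffusion reaches $0$ or $\infty$. Both are stationary and reversible, and the second has generator $\mathcal L$. A hat denotes evaluation at $\hat Y_t$. By \eqref{eq:LH},
\begin{equation}\label{eq:Xhat}
 d\hat X_t=(-\hat X_t+\hat g_t)\,dt+\sqrt2\,\hat H_t^{1/2}d\mathsf b_t .
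\end{equation}

\begin{lem}\label{lem:marginal}
Let $E$ be a subspace of dimension $N$ with projection $P$, and let $\zeta$ be a standard Gaussian vector in $E$. Then $W_2(PX,\zeta)\le\frac1{2N}$.
\end{lem}

\begin{proof}
By L\'evy's theorem, $d\mathsf b'_t=\hat H_E^{-1/2}P\hat H^{1/2}d\mathsf b_t$ defines a Brownian motion in $E$. Let $d\zeta_t=-\zeta_t\,dt+\sqrt2\,d\mathsf b'_t$, with $\zeta_0\sim\zeta$ independent of everything else. By \eqref{eq:Xhat} and It\^o's formula, $f(t)=\E|P\hat X_t-\zeta_t|^2$ satisfies
\[
 f'\le-f+\E|Pg|^2+2\,\E\|H_E^{1/2}-I\|^2\le-f+CNn^{-2/5},
\]
where we used Lemmas \ref{lem:energy}(4) and \ref{lem:sqrt}. Letting $t\to\infty$ gives $W_2^2\le CNn^{-2/5}\le(2N)^{-2}$.
\end{proof}

The next lemma writes $Y$, up to a small error, as the sum of $Z$ and an independent copy of $X$. It also shows that this copy almost attains equality in \eqref{eq:young}.

\begin{lem}\label{lem:coupling}
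There are random vectors $Y_0\sim Y$, $Y_*\sim Y$ and $\hat X\sim X$, with $\hat X$ independent of $Y_0$, such that
\[
 \E\ip{Y_*}{\hat X}\ge n-C\beta,\qquad \E|Y_*-Z(Y_0)-\hat X|^2\le C\beta\log n .
\]
\end{lem}

\begin{proof}
The process $\hat Y$ is independent of $Y_0$. Put
\[
 Z_t=Z(Y_t),\qquad F_t=U(Y_t)-\hat X_t,\qquad R_t=Y_t-\hat X_t=Z_t+F_t .
\]
Then
\begin{equation}\label{eq:R}
 dR_t=-(F_t+\hat g_t)\,dt+\sqrt2\,(I-\hat H_t^{1/2})\,d\mathsf b_t ,
\end{equation}
and $\E\|I-H^{1/2}\|^2\le\cQ+2\delta^2$ by Lemma \ref{lem:sqrt}. Let $\Theta(t)^2=\E|Z_t-Z_0|^2$. By reversibility and the spectral theorem, $\Theta$ is non-decreasing and $\Theta(t)^2\le t\,\Theta(1)^2$ for $t\ge1$.

Define
\[
 \psi(t)=\E|R_t|^2-\E|Y-X|^2=2\big(n-\E\ip{Y_t}{\hat X_t}\big).
\]
Then $\psi\ge0$ by \eqref{eq:young}, and $\psi(0)=2n$. Since $\ip Yg=0$ and $\cQ=\delta^2-\E\ip Xg$,
\[
 \E|Z|^2=\E|Y-X|^2+2\cQ-\delta^2 .
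\]
We also have $-2\ip{R_t}{F_t}=|Z_t|^2-|R_t|^2-|F_t|^2$. So It\^o's formula for \eqref{eq:R} gives
\[
 \psi'+\psi+\E|F_t|^2=2\cQ-\delta^2+2\,\E\|I-H^{1/2}\|^2-2\,\E\ip{R_t}{\hat g_t}.
\]
The vector $Z_0$ is centred and independent of $\hat g_t$. Therefore $\E\ip{R_t}{\hat g_t}=\E\ip{F_t+Z_t-Z_0}{\hat g_t}$.

Let $s=26\log n$ and $\beta'=\cQ+\delta^2+\Theta(s+3)\delta+n^{-25}$. By Cauchy-Schwarz,
\[
 \psi'+\psi+\tfrac12\E|F_t|^2\le C\beta',\qquad 0\le t\le s+3 .
\]
As $\psi(0)e^{-s}=2n^{-25}$, we get $\psi\le C\beta'$ on $[s,s+3]$. As $\psi\ge0$, we then get $\int_s^{s+3}\E|F_t|^2dt\le C\beta'$. Choose $t_1\in[s,s+1]$ and $t_2\in[s+2,s+3]$ with $\E|F_{t_i}|^2\le C\beta'$. Integrating \eqref{eq:R} over $[t_1,t_2]$ gives $\E|R_{t_2}-R_{t_1}|^2\le C\beta'$. Hence
\[
 \Theta(1)^2\le\E|Z_{t_2}-Z_{t_1}|^2\le C\beta',\qquad \Theta(s+3)^2\le C\beta'\log n .
\]
Thus $\Theta(s+3)\delta\le\frac12\beta'+C\delta^2\log n$, and so $\beta'\le C\beta$. Take $Y_*=Y_{t_1}$ and $\hat X=\hat X_{t_1}$. The first assertion is the bound on $\psi(t_1)$. The second follows from $Y_*-Z_0-\hat X=F_{t_1}+Z_{t_1}-Z_0$.
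\end{proof}

We now modify $\hat X$ so that it correlates with $Z$. By \eqref{eq:young} the gain cannot exceed $C\beta$, and this bounds $Z$.

Let $Y^1,\dots,Y^N$ be independent copies of $Y$. Put $Z^j=Z(Y^j)$ and $\bar Z=\frac1N\sum_jZ^j$. Let $S$ be the sum of the singular values of the $n\times N$ matrix with columns $Z^j-\bar Z$, and let $\chi(S)=\min\{S,S^2/N^3\}$.

\begin{lem}\label{lem:sample}
We have $\E\chi(S)\le CN\beta/\sqrt{\log n}$.
\end{lem}

\begin{proof}
First fix the sample $(Y^j)$. By the polar decomposition there are orthonormal vectors $\theta_1,\dots,\theta_N$, whose span $E$ contains all $Z^j-\bar Z$, with $\sum_j\ip{Z^j-\bar Z}{\theta_j}=S$. By Lemma \ref{lem:marginal} we can couple a vector $X^*\sim X$ with a standard Gaussian vector $\zeta$ in $E$ so that $\E|PX^*-\zeta|\le\frac1{2N}$.

Let $J^*$ be the index maximizing $\ip\zeta{\theta_j}$, and let $a_N=\E\max_j\ip\zeta{\theta_j}$. Then $J^*$ is uniformly distributed, and $a_N\ge\max\{1,c\sqrt{\log n}\}$. By symmetry,
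\[
 \E\big[\zeta\one_{\{J^*=j\}}\big]=\frac{a_N}{N-1}\Big(\theta_j-\frac1N\sum_i\theta_i\Big).
\]
Since $|Z^j-\bar Z|\le S$, it follows that
\begin{equation}\label{eq:gain}
 \E\ip{Z^{J^*}-\bar Z}{X^*}\ge\frac{a_NS}{N-1}-\frac S{2N}\ge\frac{a_NS}{2N}.
\end{equation}
Let $m$ be the law of $X$, and let $k_jm$ be the law of $X^*$ given $J^*=j$. Then $\sum_jk_j=N$, so $\int(k_j-1)^2dm\le N$. Put $w=\min\{1,S/N^3\}$, so that $wS=\chi(S)$.

Now let the sample be random, and let $J$ be an independent uniform index. Realize the triple of Lemma \ref{lem:coupling} with $Y_0=Y^J$, drawing $(Y_*,\hat X)$ from its conditional law given $Y_0$. Given the sample and $J$, the vector $\hat X$ has law $m$. Under this conditioning, transport $\hat X$ optimally to a vector $X'$ with law $(1+w(k_J-1))m$. Averaging over $J$ shows that $X'\sim X$. By (P3),
\[
 D^2:=\E|X'-\hat X|^2\le CN\log n\,\E w^2\le CN^{-2}\log n\,\E\chi(S).
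\]
Because $\sum_j(k_j-1)=0$, inequality \eqref{eq:gain} gives
\[
 \E\ip{Z^J}{X'-\hat X}=\E\Big[\frac wN\sum_j\Big\langle Z^j-\bar Z,\int xk_j\,dm\Big\rangle\Big]\ge\frac{a_N}{2N}\E\chi(S).
\]
Also $\E\ip{\hat X}{X'-\hat X}=-\frac12D^2$, since $X'\sim\hat X$. From \eqref{eq:young} and Lemma \ref{lem:coupling} we conclude that
\[
 C\beta\ge\E\ip{Y_*}{X'-\hat X}\ge\frac{a_N}{2N}\E\chi(S)-\frac12D^2-D\sqrt{C\beta\log n}.
\]
Hence $\frac{a_N}{2N}\E\chi(S)\le C\beta+CN^{-2}(\log n)^2\E\chi(S)$. The last term can be absorbed on the left.
\end{proof}

\subsection{The closeness estimate}

\begin{prop}\label{prop:close}
There is a universal $c_0>0$ such that $u\le n^{-25}$ whenever $\eps\le c_0\sqrt{n\log n}$.
\end{prop}

\begin{proof}
Recall that $X=\rho\xi$ with $\rho$ independent of $\xi$. By (P1) and (P2), we have $\E|\xi|^4\le C$ and $\Pb(|\xi|>C_1)\le2e^{-\sqrt n}$ for a universal $C_1$. Put $\omega'=\omega\one_{\{|\xi|\le C_1\}}$. By \eqref{eq:A},
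\begin{equation}\label{eq:spread}
 |\omega'|\le C,\qquad \E\,\omega'\otimes\omega'\le CI/n .
\end{equation}
The right-hand side of \eqref{eq:pair} is at most $C(1+|\xi|^2)$. So Lemma \ref{lem:energy}(2) gives $\E\ip{Y-X}{\omega'}\ge\E\rho\,(u/2-Ce^{-\sqrt n/2})$. Since $Z=Y-X+g$, Lemma \ref{lem:energy}(3) yields
\begin{equation}\label{eq:lower}
 \E\ip Z{\omega'}\ge\tfrac15\sqrt n\,u-n^{-30}.
\end{equation}

Let $\Omega$ be the matrix with columns $\omega^j=\omega'(Y^j)$. By independence and $\E Z=0$,
\begin{equation}\label{eq:upper}
 (N-1)\,\E\ip Z{\omega'}=\E\sum_j\ip{Z^j-\bar Z}{\omega^j}\le\E\big[S\|\Omega\|_\op\big].
\end{equation}
Let $\mathcal B$ be the event that $|\ip{\omega^i}{\omega^j}|>1/N$ for some $i\ne j$. We split the last expectation into three parts.

On $\{S\le N^3\}$ we have $S^2=N^3\chi(S)$, and $\E\|\Omega\|^2\le Nu$. This part is at most $N^2(u\,\E\chi(S))^{1/2}$.

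On $\{S>N^3\}\setminus\mathcal B$ we have $S=\chi(S)$ and $\|\Omega^t\Omega\|_\op\le C$. This part is at most $C\,\E\chi(S)$.

On $\{S>N^3\}\cap\mathcal B$ we use $\|\Omega\|_\op\le C\sqrt N$ and $S\le2N\max_k|Z^k|$. The maximum exceeds $2$ on this event. By \eqref{eq:spread} and Chebyshev's inequality, $\Pb(\mathcal B\mid Y^k)\le CN^4/n$ for each $k$. So this part is at most $CN^7n^{-1}\E[|Z|\one_{\{|Z|>2\}}]$. Jensen's inequality and $|Z^1-Z^2|\le2S$ give
\[
 \E\big[|Z|\one_{\{|Z|>2\}}\big]\le2\,\E(|Z|-1)_+\le2\,\E(|Z^1-Z^2|-1)_+\le CN^3\,\E\chi(S).
\]
As $N^{10}\le n$, the third part is also at most $C\,\E\chi(S)$.

Combining these bounds with \eqref{eq:lower}, \eqref{eq:upper} and Lemma \ref{lem:sample}, we obtain
\[
 \sqrt n\,u\le CN^{3/2}\sqrt{\beta u}+\frac{C\beta}{\sqrt{\log n}}\le CN^4u+\frac{C\beta}{\sqrt{\log n}} .
\]
By Lemma \ref{lem:energy}(3), $\beta\le(2\eps+C(\log n)^4)u+n^{-25}$. If $c_0$ is small, all the multiples of $u$ on the right add up to at most $\frac12\sqrt n\,u$. The proposition follows.
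\end{proof}

\section{The interval of uniqueness}\label{sec:5}

In this section $\eps\le c_0\sqrt{n\log n}$, and we allow ourselves to decrease $c_0$. Proposition \ref{prop:close} and Lemma \ref{lem:energy}(1) give $\|A-I\|\le n^{-12}$. Therefore
\begin{equation}\label{eq:near}
 \E(h-1)^2+\E|\nabla h|^2=\E|X_K-\nu|^2\le2u\le2n^{-25},\qquad \|T-I\|^2\le Cnu .
\end{equation}

\subsection{Main lemmas}

\begin{lem}\label{lem:poincare}
The probability measure on $K^\circ$ with density proportional to $|y|^\eps$ has Poincar\'e constant at most $C/n$.
\end{lem}

\begin{proof}
Let $\sigma$ be the uniform probability measure on $K^\circ$, and put $w=|y|^\eps$ and $w_1=\min\{w,\frac12\}$.

\emph{Step 1: comparison with the ball.} Let $\Sigma=\{|h_K-1|\le n^{-5}\}\subset\Sp$ and $b=\int h_K^p\,d\mu$. By \eqref{eq:near}, $\Pb(\nu\notin\Sigma)\le2n^{-15}$. On $\Sigma$, both $h_K^p$ and $h_K^{-n}$ are $1+O(n^{-4})$. In particular $b\le2$.

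The function $f=\min\{|h_K-1|,n^{-5}\}$ satisfies $\int|\nabla f|^2d\mu\le4bn^{-25}$ and $\mu(f\le n^{-6})\ge b/4$. The Poincar\'e inequality on the sphere gives
\[
 \tfrac b4\,\mu(\Sigma^c)\,(n^{-5}-n^{-6})^2\le\Var_\mu f\le4bn^{-25}.
\]
So $\int_{\Sigma^c}(1+h_K^p)\,d\mu\le Cn^{-15}$. Since $h_K^{-n}\le1+h_K^p$, we get
\[
 V(K^\circ\triangle B)=V(B)\int|h_K^{-n}-1|\,d\mu\le Cn^{-4}V(B).
\]
The part of $K^\circ$ where $w>2$ lies in the cone over $\Sigma^c$. The set $\{w<\frac12\}$ is a ball of radius $2^{-1/\eps}$, whose volume is $2^{-n/\eps}V(B)$. Integrating in polar coordinates, we find
\begin{equation}\label{eq:w}
 \int_{\{w>2\}}w\,d\sigma\le n^{-3},\qquad \int\big(|\bn w_1|+\one_{\{w<1/2\}}\big)\,d\sigma\le n^{-3}.
\end{equation}

\emph{Step 2: isoperimetry.} Two subsets $E,E'$ of $B$ at distance $r$ satisfy $V(E)V(E')\le e^{-nr^2/4}V(B)^2$, by the Brunn-Minkowski inequality. By Step 1, if $\sigma(E)\ge\frac12$ then
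\[
 \sigma(\operatorname{dist}(\cdot,E)\ge r)\le3e^{-nr^2/4}+n^{-3}.
\]
We may thus apply (P4) to $\sqrt n\,K^\circ$, with $\Phi(r)=(\min\{r^2/4,3\log n\}-\log4)_+$ up to the diameter and $\Phi=\infty$ beyond it. After rescaling, the profile of $\sigma$ satisfies
\[
 \mathcal I(v)\ge cv\sqrt{n\log(1/v)}\qquad\text{for }1/n\le v\le\tfrac12 .
\]
The concavity of $\mathcal I^{n/(n-1)}$ then gives $\mathcal I(v)\ge c\sqrt{n\log n}\,v^{1-1/n}$ for $v\le1/n$. Comparison with a centred ball shows that $\int_E(1+|y|^{-1})\,d\sigma\le C\sigma(E)^{1-1/n}$ for every $E$. By the coarea formula, every $F\ge0$ in $W^{1,1}$ therefore satisfies
\begin{align}
 \int|\bn F|\,d\sigma&\ge c\sqrt n\int F\,d\sigma&&\text{if }\sigma(F>0)\le\tfrac12,\label{eq:iso1}\\
 \int|\bn F|\,d\sigma&\ge\kappa\int F\,(1+|y|^{-1})\,d\sigma&&\text{if }\sigma(F>0)\le\tfrac1n,\label{eq:iso2}
\end{align}
where $\kappa=c_1\sqrt{n\log n}$ and $c_1$ is universal. We take $c_0\le c_1$, so that $\eps\le\kappa$.

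\emph{Step 3: the weight.} Let $f\ge0$ be Lipschitz with $\sigma(f>0)\le\frac12$. Put
\[
 \tau=\inf\{t\ge0:\sigma(f>t)\le1/n\},\qquad f_1=\min\{f,\tau\},\qquad f_2=f-f_1 .
\]
Then $\tau\le n\int f_1\,d\sigma$. Since $|\bn w|=\eps w/|y|$, inequality \eqref{eq:iso2} for $F=f_2w$ gives
\[
 \kappa\int f_2w\,d\sigma\le\int|\bn f_2|\,w\,d\sigma .
\]
By \eqref{eq:w}, we have $\int f_1w\,d\sigma\le3\int f_1\,d\sigma\le12\int f_1w_1\,d\sigma$. Inequality \eqref{eq:iso1} for $F=f_1w_1$ gives
\[
 c\sqrt n\int f_1w_1\,d\sigma\le\int|\bn f_1|\,w\,d\sigma+\tau n^{-3},
\]
and the last term can be absorbed. Adding the two estimates, we obtain
\[
 \sqrt n\int fw\,d\sigma\le C\int|\bn f|\,w\,d\sigma .
\]
Apply this to the squares of the positive and negative parts of a Lipschitz function with $\sigma$-median zero. Cauchy-Schwarz then gives the lemma.
\end{proof}

Let $H_0=\bn^2(h_K^2/2)(\nu)=A^{-1}HA^{-1}$.

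\begin{lem}\label{lem:hess}
We have $\E\|H_0-T\|^2\le C(\eps+(\log n)^3)\,u$.
\end{lem}

\begin{proof}
By \eqref{eq:means} and Bessel's inequality, $\|\E H-I\|\le\delta$. Hence
\[
 \|\E H_0-T\|^2\le2\delta^2\le C(\log n)^3u ,
\]
and $\|\E H_0-I\|^2\le Cnu$ by \eqref{eq:near}. It remains to bound $\Var H_0$.

We use Section \ref{sec:lift} with the identity matrix in place of $A$. Note that
\[
 H_0=X_K\otimes X_K+h(\nabla^2h+hI),
\]
where the last term acts on $\nu^\perp$. So $\ip{H_0\nu}\nu=h^2$ and $\ip{H_0X_K}{X_K}\ge|X_K|^4\ge h^4$. From \eqref{eq:G}, \eqref{eq:BL}, \eqref{eq:LH} and $\tr(H_0Q)\ge0$ we obtain
\[
 \Var H_0\le-\E\tr(H_0\bn^2G)\le\frac\eps{n-2}\,\E\big[\|H_0\|^2-h^2\tr H_0\big].
\]
With $\Xi=H_0-I$, the expression in brackets equals
\[
 \|\Xi\|^2+(1-h^2)\tr\Xi+(\tr H_0-nh^2).
\]
The middle term is at most $\|\Xi\|^2+3n(h-1)^2$. Indeed, use $|\tr\Xi|\le\sqrt n\|\Xi\|$ if $h\le2$, and $\tr\Xi\ge-n$ if $h>2$. The last term is $|\nabla h|^2+h\Delta h$, whose expectation is $(n+\eps)\E|\nabla h|^2$. By \eqref{eq:near},
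\[
 \Var H_0\le\frac\eps{n-2}\big(2\Var H_0+Cnu\big).
\]
Thus $\Var H_0\le C\eps u$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-unique}}

Consider the Lipschitz map $z(y)=\bn(h_K^2/2)(y)-Ty$ on $K^\circ$. Under the measure of Lemma \ref{lem:poincare} we can write $y=r\nu/h$, where $r$ is independent of $\nu$ and $\E r^2=\frac{n+\eps}{n+\eps+2}\ge\frac12$. Then $\bn z=H_0-T$ and $z=rz_0$, where
\[
 z_0=X_K-T\nu/h=A^{-1}(X-Y)/\rho .
\]
Lemma \ref{lem:poincare} gives
\[
 \tfrac12\Var z_0\le\Var z\le\frac Cn\,\E\|H_0-T\|^2 .
\]
Since $\E(X-Y)=\E g$, we also have $|\E z_0|^2\le C\delta^2/n$. By Lemmas \ref{lem:hess} and \ref{lem:energy}(3),
\[
 \E|z_0|^2\le C\,\frac{\eps+(\log n)^3}n\,u .
\]
On the other hand, \eqref{eq:pair} and Lemma \ref{lem:energy}(2) give
\[
 u/2\le-\E\ip{Az_0}\omega\le C\big(u\,\E|z_0|^2\big)^{1/2}.
\]
For large $n$ these two inequalities force $u=0$, that is, $X_K=\nu$. The solution is therefore a ball centred at the origin, and \eqref{eq:main} shows that its radius is $1$.

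This proves the theorem for $n\ge n_0$, where $n_0$ is universal. For $3\le n<n_0$, \cite[Theorem 1.3]{Wan} gives uniqueness in an interval $-n-\eps_n\le p<-n$ with $\eps_n>0$. It suffices to take $c\le c_0$ so small that $c\sqrt{n\log n}\le\eps_n$ for these $n$. \qed

\section{Non-uniqueness}\label{sec:6}

Put $q=-p$. For a positive continuous function $f$ on $\Sp$, let
\[
 [f]=\{y\in\R^n:\ip yx\le f(x)\text{ for all }x\in\Sp\}
\]
be its Wulff shape, and define
\[
 \mathcal F_q(f)=\Big(\frac{V([f])}{V(B)}\Big)^{1/n}\Big(\int f^{-q}\,d\mu\Big)^{1/q}.
\]
This functional is invariant under scaling, equals $1$ on constants, and is non-decreasing in $q>0$.

\begin{lem}\label{lem:test}
Let $r=1.002\sqrt{(\log n)/n}$ and $L=B\cap[-r,r]^n$. If $n$ is large and $q\ge n+\frac52\sqrt{n\log n}$, then $\mathcal F_q(h_L)>1$.
\end{lem}

\begin{proof}
By monotonicity we may assume that $q=n+\eps$ with $\eps=\frac52\sqrt{n\log n}$. Let $\zeta$ be a standard Gaussian vector in $\R^n$. Then
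\[
 \Pb\big(\max_i|\zeta_i|\le\sqrt{\log n}\big)\ge(1-n^{-1/2})^n\ge e^{-2\sqrt n},\qquad
 \Pb\big(|\zeta|<\sqrt n/1.002\big)\le e^{-cn}.
\]
Hence $V(L)/V(B)\ge\Pb(\zeta/|\zeta|\in L)\ge e^{-3\sqrt n}$.

For $x\in\Sp$, write $x_1=s/\sqrt{1+s^2}$. Under $\mu$, the variable $s$ has density at least $\frac12(1+s^2)^{-n/2}$. For $s\ge0$,
\[
 h_L(x)\le rx_1+\sqrt{1-x_1^2}=\frac{1+rs}{\sqrt{1+s^2}} .
\]
Therefore
\[
 \int h_L^{-q}\,d\mu\ge\frac12\int_2^{2.001}(1+s^2)^{\eps/2}(1+rs)^{-q}\,ds\ge\frac{5^{\eps/2}e^{-2.001rq}}{2000}.
\]
Together these estimates give
\[
 q\log\mathcal F_q(h_L)\ge\big(\tfrac54\log5-2.001\cdot1.002-o(1)\big)\sqrt{n\log n}.
\]
This is positive for large $n$, because $\frac54\log5>2.011$ and $2.001\cdot1.002<2.006$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nonunique}]
Call a function or a body invariant if it is preserved by permutations and sign changes of the coordinates. We maximize $\mathcal F_q$ over positive continuous invariant functions. Replacing $f$ by $h_{[f]}\le f$ does not decrease $\mathcal F_q$, so it suffices to consider support functions of invariant bodies. After a dilation, such a body contains the vectors $\pm e_i$ and lies in $[-1,1]^n$. By the Blaschke selection theorem there is a maximizer $h_K$. By Lemma \ref{lem:test} it is not constant, so $K$ is not a ball.

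For an invariant continuous function $\eta$, differentiate $\mathcal F_q(h_K+t\eta)$ at $t=0$. Aleksandrov's variational formula \cite[Lemma 7.5.3]{Sch14} gives
\[
 \frac1{nV(K)}\int\eta\,dS_K=\frac{\int\eta\,h_K^{p-1}\,d\mu}{\int h_K^p\,d\mu}.
\]
Both measures are invariant, so the identity holds for every continuous $\eta$. Thus $S_K$ is a constant multiple of $h_K^{p-1}\mu$, whose density is positive and Lipschitz. By Caffarelli's regularity theory \cite{Caf90} (see also \cite[Proposition 1.2]{CW06}), $K$ is smooth and has positive Gauss curvature. Since $p\ne n$, a dilate of $K$ solves \eqref{eq:main}.
\end{proof}

\end{document}
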